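\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}[3]{L^{#1}_tL^{#2}_xL^{#3}_v}
\newcommand{\tq}{\tilde q}
\newcommand{\tr}{\tilde r}
\newcommand{\tp}{\tilde p}
\newcommand{\trip}{(q,r,p)}
\newcommand{\tript}{(\tq,\tr,\tp)}

\begin{document}

\title[Kinetic Strichartz estimates by factorization]{Strichartz Estimates for the Kinetic Transport Equation by Factorization of the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ovcharov's theorem on inhomogeneous Strichartz estimates for the kinetic transport equation, including its endpoint cases. By writing the initial datum as a product and applying H\"older's inequality, we add a power weight in time to the classical homogeneous estimate. One fractional integration then yields all the non-endpoint inhomogeneous estimates. The Whitney decomposition, the local estimates and the interpolation arguments of the original proof are not needed. One family of examples gives the converse, including the condition whose necessity had been left open. This determines the range of the estimates in Lebesgue norms in every dimension.
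\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the Strichartz estimates for the kinetic transport (KT) equation
\begin{equation}\label{eq:KT}
 \partial_t u+v\cdot\nabla_x u=F,\qquad u(0,x,v)=f(x,v),\qquad t>0,\quad x,v\in\R^n .
\end{equation}
If $F$ is extended by zero to negative times, then $u=U(t)f+W(t)F$, with
\[
 U(t)f(x,v)=f(x-tv,v),\qquad W(t)F=\int_{-\infty}^t U(t-s)F(s)\,ds .
\]
We are concerned with the homogeneous estimates
\begin{equation}\label{eq:hom}
 \norm{U(t)f}_{\LL qrp}\lesssim\norm f_{L^b_xL^c_v}
\end{equation}
and, above all, with the inhomogeneous estimates
\begin{equation}\label{eq:inhom}
 \norm{W(t)F}_{\LL qrp}\lesssim\norm F_{\LL{\tq'}{\tr'}{\tp'}} .
\end{equation}
Primes denote H\"older conjugates, and $\norm\cdot_{r,p}$ will abbreviate the norm of $L^r_xL^p_v$. We let $t$ range over $\R$. By reflection and translation in time, the estimates on $(0,\infty)$ are equivalent to those on $\R$.

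The first estimates of this kind are due to Castella and Perthame \cite{CP} (1996). Keel and Tao \cite{KT} (1998) obtained \eqref{eq:hom} for $b=c$ in the whole non-endpoint range. The endpoint was disproved by Guo and Peng \cite{GP} (2007) for $n=1$, and by Bennett, Bez, Guti\'errez and Lee \cite{BBGL} (2014) for all $n$. Other proofs of the non-endpoint estimates with $b=c$ are in \cite{BBGL} and in Germain and Latocca \cite{GL} (2026).

The general theory of \eqref{eq:inhom} is the work of Ovcharov \cite{O} (2011), who adapted the method of Foschi \cite{F}. His proof is the only one known to us. It finds a region of time-localized estimates as a convex hull in $\R^6$, and sums these estimates over a Whitney decomposition by bilinear real interpolation. Part of his converse rests on Besicovitch sets \cite{O2}.

We prove his main theorem, Theorem \ref{thm:main} below, using only H\"older's and Minkowski's inequalities, duality, and fractional integration on the line. We also complete its converse.

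Section \ref{sect:main} contains the statements, and Section \ref{sect:remarks} describes the method and its sources. Sections \ref{sect:prop} and \ref{sect:dual} are preparatory. The homogeneous estimates are proved in Section \ref{sect:hom} and the inhomogeneous ones in Section \ref{sect:inhom}. The necessary conditions are derived in Section \ref{sect:counter}, and Section \ref{sect:open} says what is left open.

\section{Strichartz estimates for the KT equation}\label{sect:main}

The terminology comes from \cite{O}, whose arXiv numbering we use. The entries of all triplets lie in $[1,\infty]$.

\begin{defn}
A triplet $\trip$ is \emph{KT-admissible with mean $a$} if
\[
 \frac1q=\frac n2\Big(\frac1p-\frac1r\Big),\qquad \frac2a=\frac1p+\frac1r,\qquad q\ge a .
\]
It is \emph{endpoint} if $q=a<\infty$. For $n=1$ the endpoint triplets are not counted as admissible.
\end{defn}

\begin{defn}
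A triplet $\trip$ is \emph{KT-acceptable} if $1/q<n(1/p-1/r)$, or if $q=\infty$ and $p=r$.
\end{defn}

\begin{defn}\label{dfn:joint}
Two KT-acceptable triplets $\trip$, $\tript$ are \emph{jointly KT-acceptable} if
\begin{equation}\label{eq:scaling}
 \frac1q+\frac1\tq=n\Big(1-\frac1r-\frac1\tr\Big),\qquad \frac1p+\frac1r+\frac1\tp+\frac1\tr=2,
\end{equation}
if $1/q+1/\tq\le1$, and if the following hold.
\begin{itemize}
\item[(a)] When $r$ and $\tr$ are finite,
\begin{equation}\label{eq:extra}
 \frac{n-1}{p'}<\frac n\tr,\qquad \frac{n-1}{\tp'}<\frac nr .
\end{equation}
\item[(b)] When $r=\infty$, we have $\tp=1$ and $1/q+1/\tq<1$. When $\tr=\infty$, we have $p=1$ and $1/q+1/\tq<1$.
\end{itemize}
\end{defn}

If $r=\infty$ and $\tp=1$, then \eqref{eq:scaling} gives $n/p=n/\tr'=1/q+1/\tq$, and acceptability says that $q$ and $\tq$ are both finite or both infinite. So (b) describes exactly the exceptional exponents listed in \cite[Definition 2.3]{O}.

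\begin{thm}[The Cauchy problem]\label{thm:cauchy}
Let $\trip$ and $\tript$ be KT-admissible with means $a$ and $a'$. The solutions of \eqref{eq:KT} satisfy
\begin{equation}\label{eq:cauchy}
 \norm u_{\LL qrp}\lesssim\norm f_{L^a_{x,v}}+\norm F_{\LL{\tq'}{\tr'}{\tp'}}
\end{equation}
if and only if $\trip$ is not endpoint and, when $q=\infty$, neither is $\tript$.
\end{thm}

In the main theorem, $L^{q,\ell}$ denotes a Lorentz space.

\begin{thm}[Generalized inhomogeneous estimates]\label{thm:main}
Let $\trip$ and $\tript$ be jointly KT-acceptable.
\begin{itemize}
\item[(i)] If $1<q,\tq<\infty$ and $q>\tq'$, then \eqref{eq:inhom} holds.
\item[(ii)] If $\tq=\infty$ and $1<q<\infty$, then
\[
 \norm{W(t)F}_{\LL{q,\tp'}rp}\lesssim\norm F_{\LL1{\tr'}{\tp'}} .
\]
Hence $L^{q,\tp'}_t$ can be replaced by $L^{q,\infty}_t$, and by $L^q_t$ if $q\ge\tp'$.
\item[(iii)] If $q=\infty$ and $1<\tq<\infty$, then
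\[
 \norm{W(t)F}_{\LL\infty rp}\lesssim\norm F_{\LL{\tq',p}{\tr'}{\tp'}} .
\]
Hence $L^{\tq',p}_t$ can be replaced by $L^{\tq',1}_t$, and by $L^{\tq'}_t$ if $\tq'\le p$.
\item[(iv)] If $1<q,\tq<\infty$ and $q=\tq'$, if $V\subset\R^n$ has finite measure, and if $1\le P<p$ and $1\le\tilde P<\tp$, then
\[
 \norm{W(t)F}_{\LL q{r,q}P(V)}\lesssim_V\norm F_{\LL{\tq'}{\tr',\tq'}{\tilde P'}(V)} .
\]
Hence the norms in $x$ can be replaced by $L^r_x$ and $L^{\tr'}_x$ if $q\le r$ and $\tq\le\tr$.
\end{itemize}
Moreover, two arbitrary triplets satisfy \eqref{eq:inhom} if and only if they are jointly KT-acceptable and
\begin{equation}\label{eq:last}
 \frac1q+\frac1\tq<1,\qquad q\ge\tp'\ \text{ when }\tq=\infty,\qquad \tq\ge p'\ \text{ when }q=\infty .
\end{equation}
\end{thm}

Parts (i)--(iv) are \cite[Theorem 2.5]{O}. The converse given there does not include \eqref{eq:extra} or \eqref{eq:last}. To our knowledge their necessity is new, apart from the cases that follow from \cite{GP,O2,BBGL}.

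\begin{thm}[Generalized homogeneous estimates]\label{thm:hom}
Let $0<q,r,p,b,c\le\infty$. Then \eqref{eq:hom} holds if and only if
\[
 \frac1q+\frac nr=\frac nb,\qquad \frac1p+\frac1r=\frac1b+\frac1c,
\]
and either $p=r=b=c$, or else $b\le c<r$, $(n-1)/c<n/r$ and $q\ge c$.
\end{thm}

\begin{rem}
Theorem \ref{thm:cauchy} is \cite[Theorem 2.4]{O} with two corrections. First, the statement there allows $q=\infty$ with $\tript$ endpoint, a case equivalent by duality to the estimate later disproved in \cite{BBGL}. Second, $\tript$ need not be admissible for \eqref{eq:cauchy} to hold: take $n=a=2$, $\trip=(4,\frac83,\frac85)$ and $\tript=(\frac53,5,\frac54)$. The exact range of \eqref{eq:cauchy} is the intersection of the ranges in Theorems \ref{thm:main} and \ref{thm:hom}, with $b=c=a$ in the latter.
\end{rem}

\section{General remarks on the method}\label{sect:remarks}

For exponents $b,c,r$ we write throughout
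\begin{equation}\label{eq:gs}
 \gamma=n\Big(\frac1b-\frac1c\Big),\qquad \sigma=n\Big(\frac1c-\frac1r\Big).
\end{equation}
The proof uses the fact that $U(t)$ respects products. If $b\le c$, a function in $L^b_xL^c_v$ is the product of a function in $L^c_{x,v}$ and a function of $x$ alone. The first factor obeys the classical Strichartz estimate. The second, once transported, has a norm in $v$ equal to a constant times $|t|^{-\gamma}$. H\"older's inequality in $v$ therefore gives
\[
 \norm{\,|t|^\gamma U(t)f}_{\LL{1/\sigma}rp}\lesssim\norm f_{b,c}.
\]
This estimate is global in time, and the weight $|t|^\gamma$ records the decay that \cite{O} tracks scale by scale. Inserted in Duhamel's formula, it leaves a fractional integral in time. Condition \eqref{eq:extra} is what the classical estimate requires, and acceptability is what the fractional integral requires.

The new step is this weighted estimate and its use in place of the local theory. The other ingredients are known.
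\begin{itemize}
\item Lemma \ref{lem:adm} and its proof are those of \cite{CP,KT}, with the usual Lorentz refinement. We include them for completeness.
\item Factorization as a substitute for interpolation in function lattices goes back to Calder\'on \cite{C}.
\item The reflection \eqref{eq:sym} and Steps 1 and 2 of Section \ref{sect:counterinhom} are from \cite{O}.
\item For part (iv) we use the atomic decomposition of \cite{KT} and a perturbation of exponents as in \cite{KT,O}. We cut the time integral only once for each pair of atoms, as in the near--far decomposition of Hadama and Toyoshima \cite{HT} and Hadama \cite{H}.
\end{itemize}

\section{Some properties of the KT equation}\label{sect:prop}

Since $|U(t)f|=U(t)|f|$ and $|W(t)F|\le W(t)|F|$, we take all functions to be nonnegative. The map $(x,v)\mapsto(x-tv,v)$ preserves measure. Hence $U(t)$ preserves every $L^c_{x,v}$ norm, and its adjoint for the pairing $\langle f,g\rangle=\iint fg\,dx\,dv$ is $U(-t)$. Also $U(t)(f^\lambda)=(U(t)f)^\lambda$ for $\lambda>0$, so all exponents in a homogeneous estimate may be multiplied by a common positive number.

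\begin{lem}[Factorization]\label{lem:factor}
Let $0<b\le c\le\infty$ and $\norm f_{b,c}=1$. There is a function $g$ with $\norm g_{c,c}\le1$ such that
\[
 \norm{U(t)f}_{r,p}\le|t|^{-\gamma}\norm{U(t)g}_{r,p_0}
\]
for all $t\ne0$ and all $0<r,p,p_0\le\infty$ with $1/p=1/p_0+\gamma/n$.
\end{lem}

\begin{proof}
If $b=c$, take $g=f$. Otherwise put $k=n/\gamma$ and $\rho(x)=\norm{f(x,\cdot)}_{L^c}$. Let $g=f\rho^{-b/k}$ where $\rho>0$, and $g=0$ elsewhere. As $1-b/k=b/c$, we have $\norm{g(x,\cdot)}_{L^c}\le\rho(x)^{b/c}$, and so $\norm g_{c,c}\le1$. Furthermore
\[
 U(t)f=U(t)g\cdot\rho(x-tv)^{b/k},\qquad \int\rho(x-tv)^b\,dv=|t|^{-n}.
\]
Apply H\"older's inequality in $v$ with exponents $p_0$ and $k$, and take the $L^r_x$ norm.
\end{proof}

The choice $r=p_0=c$ gives the usual decay estimate.

\begin{cor}\label{cor:decay}
If $0<b\le c\le\infty$, then $\norm{U(t)f}_{c,b}\le|t|^{-\gamma}\norm f_{b,c}$.
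\end{cor}

\section{Duality and the exponents}\label{sect:dual}

\subsection{Basics}
Let $h^*$ be the decreasing rearrangement of $h$. For $0<q<\infty$ set $\norm h_{L^{q,\ell}}=\norm{\tau^{1/q}h^*(\tau)}_{L^\ell(d\tau/\tau)}$. We use four standard facts; see \cite{BS,ON}.
\begin{itemize}
\item[(L1)] $L^{q,q}=L^q$, and $L^{q,\ell}$ increases with $\ell$.
\item[(L2)] If $\gamma\ge0$, $\sigma>0$ and $1/q=\gamma+\sigma$, then $\norm{|t|^{-\gamma}h}_{L^{q,\ell}(\R)}\lesssim\norm h_{L^{1/\sigma,\ell}(\R)}$. This follows from $(h_1h_2)^*(2\tau)\le h_1^*(\tau)h_2^*(\tau)$.
\item[(L3)] If $1<q<\infty$ and $1\le\ell\le\infty$, then $\norm h_{L^{q,\ell}}$ is comparable to the supremum of $\int hk$ over $\norm k_{L^{q',\ell'}}\le1$. The same holds for $L^q$ and $L^{q'}$ when $1\le q\le\infty$, and for mixed norms, variable by variable.
\item[(L4)] (Hardy--Littlewood--Sobolev, O'Neil.) If $1<q_1<q_2<\infty$, $1\le\ell\le\infty$ and $\theta=1-1/q_1+1/q_2$, then convolution with $|t|^{-\theta}$ maps $L^{q_1,\ell}(\R)$ boundedly to $L^{q_2,\ell}(\R)$. In particular it maps $L^{q_1}$ to $L^{q_2}$.
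\end{itemize}

For a measurable set $S\subset(0,\infty)$ put
\[
 B_S(F,G)=\int_\R\int_S\langle U(\tau)F(s),G(s+\tau)\rangle\,d\tau\,ds,\qquad B=B_{(0,\infty)}.
\]
Then $B(F,G)=\int\langle W(t)F,G(t)\rangle\,dt$. By (L3), estimate \eqref{eq:inhom} is equivalent to
\begin{equation}\label{eq:bil}
 B(F,G)\lesssim\norm F_{\LL{\tq'}{\tr'}{\tp'}}\norm G_{\LL{q'}{r'}{p'}},
\end{equation}
and likewise for the Lorentz variants. With $\check F(t,x,v)=F(-t,-x,v)$, the substitution $(s,t,x)\mapsto(-t,-s,-x)$ gives
\begin{equation}\label{eq:sym}
 B(F,G)=\iint_{s<t}\iint F(s,x+sv,v)\,G(t,x+tv,v)\,dx\,dv\,ds\,dt=B(\check G,\check F).
\end{equation}
So the two triplets may always be interchanged.

\subsection{The conditions on the exponents}
Given two triplets, we set $b=\tr'$ and $c=\tp'$ in \eqref{eq:gs}. The relations \eqref{eq:scaling} become
\begin{equation}\label{eq:scaling2}
 \gamma+\sigma=\frac1q+\frac1\tq,\qquad \frac1p+\frac1r=\frac1b+\frac1c .
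\end{equation}
They imply $\sigma=n(1/\tp'-1/r)=-n(1/p'-1/\tr)$. Thus \emph{interchanging the triplets changes the sign of $\sigma$}.

\begin{lem}\label{lem:exp}
Let two KT-acceptable triplets satisfy \eqref{eq:scaling}.
\begin{itemize}
\item[(a)] We have $b\le c$. If $\tq<\infty$, then $\sigma<1/q$. If $q<\infty$, then $\sigma>-1/\tq$. If $q=\tq=\infty$, then $p=r=b=c$.
\item[(b)] Joint KT-acceptability implies that
\begin{equation}\label{eq:S}
 \sigma=0\qquad\text{or}\qquad-\frac1{p'}<\sigma<\frac1{\tp'} .
\end{equation}
The converse holds when $1/q+1/\tq<1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\gamma=n(1/\tp-1/\tr)$, acceptability of $\tript$ gives $\gamma\ge0$. If $\tq<\infty$ it gives $\gamma>1/\tq$, that is, $\sigma<1/q$. The third claim follows by symmetry. If $q=\tq=\infty$, then $\sigma=-\gamma\le0$, and $\sigma\ge0$ by symmetry, so $\gamma=\sigma=0$.

(b) The inequalities in \eqref{eq:S} are those of \eqref{eq:extra}, rewritten. For finite $r,\tr$ they hold automatically when $\sigma=0$, since then $1/\tp'=1/r>0$ and $1/p'=1/\tr>0$. If $r=\infty$, then $\sigma=n/\tp'$, so \eqref{eq:S} is equivalent to $\tp=1$. The case $\tr=\infty$ is symmetric.
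\end{proof}

\section{Proof of the homogeneous estimates}\label{sect:hom}

\begin{lem}[Admissible exponents]\label{lem:adm}
Let $0<c<r\le\infty$, $\sigma<1/c$ and $1/p_0=2/c-1/r$. Then
\[
 \norm{U(t)g}_{\LL{1/\sigma,c}r{p_0}}\lesssim\norm g_{c,c}.
\]
\end{lem}

\begin{proof}
Replacing $g$ by $g^{c/2}$, we may assume that $c=2$. Then $p_0=r'$ and $0<2\sigma<1$. Let $\beta(t)=\norm{G(t)}_{r',r}$. Corollary \ref{cor:decay}, (L3) and (L4) give
\begin{align*}
 \Big\lVert\int U(-t)G(t)\,dt\Big\rVert_{2,2}^2&=\iint\langle U(t-s)G(s),G(t)\rangle\,ds\,dt\\
 &\le\iint\frac{\beta(s)\beta(t)}{|t-s|^{2\sigma}}\,ds\,dt\lesssim\norm\beta_{L^{1/(1-\sigma),2}}^2 .
\end{align*}
This is the dual form of the claim.
\end{proof}

\begin{prop}[The weighted estimate]\label{prop:key}
Let $0<b\le c\le r\le\infty$ and $1/p+1/r=1/b+1/c$. If $0<\sigma<1/c$, then
\begin{equation}\label{eq:key}
 \norm{\,|t|^\gamma U(t)f}_{\LL{1/\sigma,c}rp}\lesssim\norm f_{b,c}.
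\end{equation}
The same bound holds with $L^{1/\sigma}_t$ in place of $L^{1/\sigma,c}_t$, and in that form it also holds when $\sigma=0$.
\end{prop}

\begin{proof}
Since $1/p-\gamma/n=2/c-1/r$, estimate \eqref{eq:key} is Lemma \ref{lem:factor} followed by Lemma \ref{lem:adm}. The Lebesgue form follows from (L1), because $c<1/\sigma$. The case $\sigma=0$ is Corollary \ref{cor:decay}.
\end{proof}

By (L2) we can remove the weight. Under the hypotheses of \eqref{eq:key},
\begin{equation}\label{eq:homlor}
 \norm{U(t)f}_{\LL{q,c}rp}\lesssim\norm f_{b,c},\qquad \frac1q=\gamma+\sigma .
\end{equation}
With (L1) this proves the sufficiency in Theorem \ref{thm:hom}, the case $p=r=b=c$ being conservation of the norm.

\section{Proof of the generalized inhomogeneous estimates}\label{sect:inhom}

Let the exponents be as in Proposition \ref{prop:key}, with $\sigma=0$ or $0<\sigma<1/c$, and let $b,p\ge1$. Put
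\[
 m=\frac1{1-\sigma},\qquad\alpha(s)=\norm{F(s)}_{b,c},\qquad\beta(t)=\norm{G(t)}_{r',p'} .
\]
We have
\[
 \langle U(\tau)F(s),G(s+\tau)\rangle\le\tau^\gamma\norm{U(\tau)F(s)}_{r,p}\cdot\tau^{-\gamma}\beta(s+\tau).
\]
H\"older's inequality in $\tau$, with exponents $1/\sigma$ and $m$, and Proposition \ref{prop:key} give
\begin{equation}\label{eq:master}
 B_S(F,G)\lesssim\int_\R\alpha(s)\Big(\int_S\tau^{-\gamma m}\beta(s+\tau)^m\,d\tau\Big)^{1/m}ds,
\end{equation}
uniformly in $S$. By Lemma \ref{lem:exp}, this applies to every jointly KT-acceptable pair with $\sigma\ge0$.

\subsection{Non-endpoint estimates}
We prove part (i). By \eqref{eq:sym} we may assume that $\sigma\ge0$. Lemma \ref{lem:exp}(a) gives $\sigma<1/q$, that is, $m<q'$. Together with $q>\tq'$ and \eqref{eq:scaling2}, this yields
\[
 1<\frac{q'}m<\frac\tq m<\infty,\qquad\gamma m=1-\frac m{q'}+\frac m\tq .
\]
So \eqref{eq:master}, H\"older's inequality in $s$, and (L4) give
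\[
 B(F,G)\lesssim\norm\alpha_{L^{\tq'}}\big\lVert\,|t|^{-\gamma m}*\beta^m\big\rVert_{L^{\tq/m}}^{1/m}\lesssim\norm\alpha_{L^{\tq'}}\norm\beta_{L^{q'}} .
\]
This is \eqref{eq:bil}. \qed

\subsection{Endpoint estimates with $\tq=\infty$ or $q=\infty$}
In part (ii), Lemma \ref{lem:exp} gives $b\le c$ and $0<\sigma<1/c$, and $1/q=\gamma+\sigma$. Apply \eqref{eq:homlor} to each $F(s)$ and use (L3) in $\tau$. As $c'=\tp$, we obtain
\[
 B(F,G)\le\int_\R\int_0^\infty\norm{U(\tau)F(s)}_{r,p}\,\beta(s+\tau)\,d\tau\,ds\lesssim\norm\alpha_{L^1}\norm\beta_{L^{q',\tp}} .
\]
This is the bilinear form of (ii). Interchanging the triplets by \eqref{eq:sym} turns it into the bilinear form of (iii). The stated variants follow from (L1). \qed

\medskip
The sufficiency in the last assertion of Theorem \ref{thm:main} also follows. Indeed, parts (i)--(iii) cover all the cases of \eqref{eq:last} except $q=\tq=\infty$. In that case $p=r=b=c$, and \eqref{eq:inhom} is Minkowski's inequality.

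\subsection{Endpoint estimates with $q=\tq'$}
For part (iv) we must show that
\begin{equation}\label{eq:iv}
 B(F,G)\lesssim_V\norm F_{\LL q{b,q}{\tilde P'}}\norm G_{\LL{q'}{r',q'}{P'}}
\end{equation}
when $F$ and $G$ vanish for $v\notin V$ and the right side is finite. This claim is symmetric in the two triplets, so we assume that $\sigma\ge0$. Now $\gamma+\sigma=1$ and $\sigma<1/q$, whence $\gamma m=1$ and $m<q'$. Since $c<\tilde P'$, the exponent $c$ is finite, and \eqref{eq:S} gives $\sigma<1/c$. Altogether,
\[
 1\le P<p\le b<c\le r<\infty,\qquad c<\tilde P',\qquad\sigma<1/c .
\]

Let $\phi(s,x)=\norm{F(s,x,\cdot)}_{L^{\tilde P'}}$, and let $\phi^*(s,\cdot)$ be its rearrangement in $x$. For $j\in\Z$, let $F_j$ be the restriction of $F$ to the set where
\[
 \phi^*(s,2^{j+1})<\phi(s,x)\le\phi^*(s,2^j).
\]
For each $s$, this set has measure at most $2^{j+1}$ in $x$. With $\alpha_j(s)=2^{j/b}\phi^*(s,2^j)$, we have
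\begin{equation}\label{eq:atoms}
 F=\sum_jF_j\ \text{ a.e.},\qquad\sum_j\norm{\alpha_j}_{L^q}^q\approx\norm F_{\LL q{b,q}{\tilde P'}}^q .
\end{equation}
Define $G_k$ and $\beta_k$ from $G$ in the same way, with $(q',r',P')$ in place of $(q,b,\tilde P')$.

For small real $\xi,\zeta$ set
\[
 \frac1{b_1}=\frac1b+\xi,\quad\frac1{p_1}=\frac1p+\xi,\quad\frac1{c_1}=\frac1c-\zeta,\quad\frac1{r_1}=\frac1r-\zeta .
\]
This leaves $\sigma$ unchanged and replaces $\gamma$ by $\gamma_1=\gamma+n(\xi+\zeta)$. If $|\xi|,|\zeta|\le\eta$ and $\eta>0$ is small, then \eqref{eq:master} applies to the new exponents, and $c_1<\tilde P'$, $p_1>P$. As $V$ has finite measure,
\[
 \norm{F_j(s)}_{b_1,c_1}\lesssim_V2^{j\xi}\alpha_j(s),\qquad\norm{G_k(t)}_{r_1',p_1'}\lesssim_V2^{k\zeta}\beta_k(t).
\]
We insert these bounds in \eqref{eq:master}, and use H\"older's inequality in $s$ and Minkowski's inequality (recall that $m<q'$). The result is
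\[
 B_S(F_j,G_k)\lesssim_V\norm{\tau^{-\gamma_1}}_{L^m(S)}\,2^{j\xi+k\zeta}\norm{\alpha_j}_{L^q}\norm{\beta_k}_{L^{q'}} .
\]

Define $T$ by $T^n=2^{(j+k)/2}$. For $S=(0,T]$ take $\xi+\zeta=-\eta$, and for $S=(T,\infty)$ take $\xi+\zeta=\eta$. Since $\gamma m=1$, in both cases
\[
 \norm{\tau^{-\gamma_1}}_{L^m(S)}\,2^{j\xi+k\zeta}\approx T^{-n(\xi+\zeta)}\,2^{j\xi+k\zeta}=2^{(j-k)(\xi-\zeta)/2}.
\]
We are still free to choose $\xi-\zeta$. Taking it to be $-\eta$ if $j\ge k$, and $\eta$ otherwise, we obtain
\[
 B(F_j,G_k)\lesssim_V2^{-\eta|j-k|/2}\norm{\alpha_j}_{L^q}\norm{\beta_k}_{L^{q'}} .
\]
For fixed $j-k$, sum by H\"older's inequality and \eqref{eq:atoms}. Then sum the geometric series in $j-k$. This proves \eqref{eq:iv}, and the Lebesgue variant follows from (L1). \qed

\section{Counterexamples}\label{sect:counter}

\subsection{Inhomogeneous estimates}\label{sect:counterinhom}
Suppose that \eqref{eq:inhom} holds. We show that the triplets are jointly KT-acceptable and satisfy \eqref{eq:last}. By \eqref{eq:sym}, every necessary condition also holds with the triplets interchanged.

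\smallskip\noindent\emph{Step 1: scaling.}
Replacing $F$ by $F(t/\lambda,x/(\lambda\mu),v/\mu)$ rescales $W(t)F$ in the same way and multiplies it by $\lambda$. Hence
\[
 \lambda^{1+1/q+n/r}\mu^{n/r+n/p}\lesssim\lambda^{1/\tq'+n/b}\mu^{n/b+n/c}\qquad\text{for all }\lambda,\mu>0,
\]
which gives \eqref{eq:scaling}. In particular $n/p-n/c=1/q+1/\tq$.

\smallskip
For the remaining steps, let $R$ be large and put
\[
 F(t,x,v)=\mathbf 1_{[0,1]}(t)\,\mathbf 1_{\{|x|\le1\}}\,h(v),\qquad h(v)=(1+|v|)^{-n/c}\,\mathbf 1_{\{|v|\le R\}} .
\]
The right side of \eqref{eq:inhom} is then $O((\log R)^{1/c})$. Suppose that
\begin{equation}\label{eq:hit}
 |v|\le R,\qquad|x-(t-s_0)v|\le\tfrac12\quad\text{for some }s_0\in[\tfrac12,1]\text{ with }s_0\le t .
\end{equation}
Then $|x-(t-s)v|\le1$ whenever $0<s_0-s<1/(2+2|v|)$. Therefore
\begin{equation}\label{eq:lower}
 W(t)F(x,v)\ge\tfrac12(1+|v|)^{-n/c-1}.
\end{equation}

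\smallskip\noindent\emph{Step 2: acceptability.}
Let $t\ge2$, $|x|\le(t-1)/2$ and $|x-(t-1)v|\le\frac12$. Then $|v|\le1$, and \eqref{eq:hit} holds with $s_0=1$. So $\norm{W(t)F}_{r,p}\gtrsim t^{n/r-n/p}$. This function belongs to $L^q(2,\infty)$ only if $\trip$ is KT-acceptable.

\smallskip\noindent\emph{Step 3: $1/q+1/\tq<1$.}
If $\frac12\le t\le1$ and $|x|\le\frac12$, then \eqref{eq:hit} holds with $s_0=t$ for all $|v|\le R$. Suppose that $1/q+1/\tq\ge1$. Then $n/c+1\le n/p$, and by \eqref{eq:lower} the left side of \eqref{eq:inhom} is $\gtrsim(\log R)^{1/p}$. This is impossible, because $1/p>1/c$.

\smallskip\noindent\emph{Step 4: condition \eqref{eq:S}.}
Let $2\le t\le3$ and $1\le|x|\le R-1$. The segment $\{x/\tau:t-1\le\tau\le t-\frac12\}$ has length at least $|x|/10$, so its $\frac15$-neighbourhood has measure $\gtrsim|x|$. Every $v$ in this neighbourhood satisfies \eqref{eq:hit} and $1+|v|\le3|x|$. By \eqref{eq:lower},
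\[
 \norm{W(t)F(x,\cdot)}_{L^p}\gtrsim|x|^{-n/c-1+1/p}=|x|^{-n/r}\,|x|^{-\sigma-1/p'} .
\]
If $\sigma\le-1/p'$, the left side of \eqref{eq:inhom} is thus $\gtrsim(\log R)^{1/r}$. This forces $1/r\le1/c$, that is, $\sigma\ge0$. So $\sigma<0$ implies $\sigma>-1/p'$. By symmetry, $\sigma>0$ implies $\sigma<1/\tp'$. This is \eqref{eq:S}, and Lemma \ref{lem:exp}(b) now shows that the triplets are jointly KT-acceptable.

\smallskip\noindent\emph{Step 5: $q\ge c$ when $\tq=\infty$.}
In the definition of $F$, replace $\mathbf 1_{[0,1]}(t)$ by $2R\,\mathbf 1_{[0,1/(2R)]}(t)$. This does not change the right side of \eqref{eq:inhom}. For $1/(2R)\le t\le\frac12$, $|x|\le\frac12$ and $|v|\le1/(2t)$, we have $W(t)F=h(v)\ge t^{n/c}$. Hence
\[
 \norm{W(t)F}_{r,p}\gtrsim t^{n/c-n/p}=t^{-1/q}
\]
for these $t$. So $(\log R)^{1/q}\lesssim(\log R)^{1/c}$, which gives $q\ge c$.

This completes the proof of Theorem \ref{thm:main}. \qed

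\subsection{Homogeneous estimates}
We prove the necessity in Theorem \ref{thm:hom}. Multiplying all exponents by a large number, we may assume that they are at least $1$. By Minkowski's inequality, \eqref{eq:hom} implies \eqref{eq:inhom} with $\tript=(\infty,b',c')$. Theorem \ref{thm:main} then gives the two scaling relations and $q\ge c$. Lemma \ref{lem:exp} gives $p=r=b=c$ if $q=\infty$, and it gives $b\le c$ and $0<\sigma<1/c$ if $q<\infty$. These are the stated conditions. \qed

\subsection{The Cauchy problem}
We prove Theorem \ref{thm:cauchy}. Estimate \eqref{eq:cauchy} holds if and only if both \eqref{eq:inhom} and the case $b=c=a$ of \eqref{eq:hom} hold. Admissibility gives
\[
 \frac1p=\frac1a+\frac1{nq},\qquad\frac1r=\frac1a-\frac1{nq},
\]
and the same for $\tript$ with $a'$ in place of $a$. By Theorem \ref{thm:hom}, the homogeneous estimate holds exactly when $\trip$ is not endpoint. Assume this from now on.

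Both triplets are KT-acceptable, they satisfy \eqref{eq:scaling}, and the last two conditions in \eqref{eq:last} are part of admissibility. For this pair $\sigma=1/q-1/\tq$, and the inequalities in \eqref{eq:S} read
\[
 \frac1\tq<\frac1{a'}+\frac{n-1}{nq},\qquad\frac1q<\frac1a+\frac{n-1}{n\tq}.
\]
If $q<\infty$, then $1<a<q$ and $\tq\ge a'$, the last inequality being strict when $n=1$. So both inequalities hold, and $1/q+1/\tq<1$. If $q=\infty$, then \eqref{eq:S} says that $\tq=\infty$ or $\tq>a'$. This means that $\tript$ is not endpoint, and it implies $1/\tq<1$. Theorem \ref{thm:main} and Lemma \ref{lem:exp}(b) finish the proof. \qed

\section{Remaining questions}\label{sect:open}

Four problems are listed at the end of \cite{O}. The first, on the homogeneous endpoint, was solved in \cite{BBGL}, and Theorem \ref{thm:hom} recovers the answer. The second and third ask for the range of the global inhomogeneous estimates, and Theorem \ref{thm:main} answers them in Lebesgue norms. We have not addressed the fourth, on the exact range of the time-localized estimates. Nor have we classified the Lorentz-space substitutes at the excluded endpoints; one such substitute is proved in \cite{HT}.

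\end{document}
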